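\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref,indentfirst}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{Nearly optimal quantum algorithms for learning colorable and clique-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An unknown graph $G$ with $n$ vertices and at most $m$ edges is to be learned from OR queries, each of which reports whether a chosen set of vertices contains an edge.
Ferber and Hardiman showed that $\tilde O(d\sqrt m)$ quantum queries suffice when $G$ has maximum degree $d$.

We improve this to $O(\sqrt{kdm}\log^2(2m/d^2))$ for $k$-colorable graphs, where $2\le k\le d+1$ and $d\le \sqrt m$, and we show that $\Omega(\sqrt{kdm})$ queries are necessary.
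With no bound on the degrees, the complexity is $\Theta(\sqrt k\,m^{3/4})$.
In particular, it is $\Theta(m^{3/4})$ for bipartite graphs.

We also show that for each fixed $r\ge3$, learning a $K_r$-free graph of maximum degree $d$ takes $\tilde\Theta(\min\{d\sqrt m,\ m^{1-1/(4r-6)}\})$ quantum queries.
The exponent comes from the off-diagonal Ramsey numbers.
Consequently, every subgraph-closed class other than the class of all graphs can be learned with $O(m^{1-\varepsilon})$ quantum queries, for some $\varepsilon>0$ depending on the class.
\end{abstract}

\section{Introduction}

How much a quantum computer helps in identifying a hidden object depends on what is promised about the object.
Reading an arbitrary $N$-bit string takes $\Omega(N)$ queries to its bits, even in superposition.
If the string has a single nonzero bit, Grover's algorithm \cite{Grover} finds it in $O(\sqrt N)$ queries.
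If it has at most $h$ nonzero bits and we may ask for the OR of any set of positions, we have the \emph{combinatorial group testing} problem.
Belovs \cite{Belovs} solved it in $O(\sqrt h)$ quantum queries regardless of $N$, matching a lower bound of Ambainis and Montanaro \cite{AM}.

In this paper the hidden object is a graph $G$ with at most $m$ edges on a known set of $n$ vertices.
An \emph{OR query} to a set $S$ of vertices reveals whether $S$ contains both ends of some edge.
The model arose in genome sequencing (see \cite{ABKRS}).
Angluin and Chen \cite{AC} proved that $O(m\log n)$ classical queries always suffice.
By counting, a classical algorithm needs $\Omega(m)$ queries even to learn a subgraph of a known graph with $m$ edges.

Montanaro and Shao \cite{MS} began the study of the quantum problem.
They learn any graph with $O(m\log(\sqrt m\log n)+\sqrt m\log n)$ queries, and they show that no polynomial speedup is possible for unrestricted graphs.
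For $O(1)$-colorable graphs of maximum degree $d$, they use $\tilde O(d^2m^{3/4})$ queries, where a tilde hides logarithmic factors.
Ferber and Hardiman improved this bound and removed the assumption of colorability.

\begin{theorem}[\cite{FH} Theorem 1.3]\label{thm: FH}
A graph with $n$ vertices, $m$ edges and maximum degree $d$ can be learned, with probability $1-o(n^{-1/2})$, from
\[
O\left(d\sqrt m\log(m/d)\log^{11/2}n\right)
\]
quantum OR queries.
\end{theorem}

As far as we know, these are the best published upper bounds for the classes considered here.
Once $d$ reaches $\sqrt m$, none of them is sublinear in $m$, even for bipartite graphs.
Ferber and Hardiman ask what happens when $G$ is known to lie in a particular class.
We answer this for colorable graphs and for clique-free graphs.

Below, to \emph{learn} a graph is to output its edge set with probability at least $2/3$.
The algorithm is given the numerical parameters of the promise, but it is never given a coloring.

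\begin{theorem}\label{thm: colorable}
Let $2\le k\le \sqrt m+1$.
A $k$-colorable graph with at most $m$ edges can be learned with
\[
O\left(\sqrt k\,m^{3/4}\right)
\]
quantum OR queries.
If $n\ge4\sqrt m$, then $\Omega(\sqrt k\,m^{3/4})$ queries are necessary.
\end{theorem}

The next theorem takes the degrees into account.
Its upper bound only requires $G$ to be \emph{$d$-degenerate}, meaning that every nonempty subgraph has a vertex of degree at most $d$.

\begin{theorem}\label{thm: degree}
Let $1\le d\le\sqrt m$ and $2\le k\le d+1$.
A $k$-colorable, $d$-degenerate graph with at most $m$ edges can be learned with
\[
O\left(\sqrt{kdm}\,\log^2(2m/d^2)\right)
\]
quantum OR queries.
If $n\ge 2m/d$, then $\Omega(\sqrt{kdm})$ queries are necessary, even if the maximum degree is at most $d$.
\end{theorem}

A graph of maximum degree $d$ is $(d+1)$-colorable, so Theorem \ref{thm: degree} strengthens Theorem \ref{thm: FH} for all $d\le\sqrt m$.
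This remains so after the $O(\log n)$ repetitions that bring the error down to $1/n$.
For larger $d$, our algorithm uses $O(m)$ queries.
When $G$ is $k$-colorable, we save a further factor of order $\sqrt{d/k}$.

A polynomial saving is possible even when the chromatic number is large, provided that $G$ has no large clique.

\begin{theorem}\label{thm: clique}
Fix $r\ge3$. Let $m\ge2$ and $d\ge1$, and put
\[
T=\min\left\{d\sqrt m,\ m^{1-\frac1{4r-6}}\right\}.
\]
A $K_r$-free graph with at most $m$ edges and maximum degree at most $d$ can be learned with $O(T\log^2m)$ quantum OR queries.
If $n\ge2m$, then $\Omega(T/\log^{4r-7}m)$ queries are necessary.
The implied constants depend only on $r$.
\end{theorem}

Taking $d=m$, the complexity is $\tilde\Theta(m^{5/6})$ for triangle-free graphs and $\tilde\Theta(m^{9/10})$ for $K_4$-free graphs.
None of our upper bounds depends on $n$.

\section{Notation and tools}

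Graphs are simple, and $\log$ is to base $2$.
For disjoint vertex sets $A$ and $B$, we write $E(A)$ for the edges inside $A$ and $E(A,B)$ for the \emph{crossing} edges, which join $A$ to $B$.
Their numbers are $e(A)$ and $e(A,B)$.
The set of vertices with a neighbor in $B$ is $N(B)$, and $\alpha(F)$ is the independence number of a graph $F$.
We put $G(S)=1$ if $S$ contains an edge of $G$, and $G(S)=0$ otherwise.
A quantum query maps $|S,b\rangle$ to $|S,b\oplus G(S)\rangle$.
For a family $\cC$ of graphs on a common vertex set, $Q(\cC)$ is the least number of quantum queries with which its members can be learned.

The vertices of a $d$-degenerate graph can be ordered so that each has at most $d$ earlier neighbors.
Such a graph is therefore $(d+1)$-colorable, and $e(W)\le d|W|$ for every vertex set $W$.
A graph with at most $M$ edges is $\lfloor\sqrt{2M}\rfloor$-degenerate.
By Tur\'an's theorem, a graph with $N$ vertices and average degree $D$ has an independent set of size at least $N/(D+1)$.

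The Ramsey number $R(r,s)$ is the least $N$ such that every $K_r$-free graph on $N$ vertices has an independent set of size $s$.
The upper bound below is due to Erd\H{o}s and Szekeres.
The lower bound is a recent theorem of Brada\v{c}.
Its cases $r=3$ and $r=4$ were known earlier \cite{Kim,MV}.

\begin{theorem}[\cite{ES}; \cite{Bradac} Theorem 1.1]\label{thm: ramsey}
For $r\ge2$ and $s\ge1$, we have $R(r,s)\le\binom{r+s-2}{r-1}\le s^{r-1}$.
For each $r\ge3$ there is $c_r>0$ such that $R(r,s)\ge c_rs^{r-1}/\log^{2r-4}s$ for all $s\ge2$.
\end{theorem}

Our only quantum tool is the adversary bound (see \cite[Section 2]{Belovs} for this formulation).

\begin{theorem}[\cite{HLS,LMRSS}]\label{thm: adversary}
Let $\cC$ be a family of graphs on a common vertex set.
\begin{itemize}
\item[(a)] Let $\Gamma\neq0$ be a real symmetric $\cC\times\cC$ matrix with zero diagonal.
Obtain $\Gamma_S$ from $\Gamma$ by setting to zero the entries $(G,H)$ with $G(S)=H(S)$.
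Then $Q(\cC)=\Omega(\|\Gamma\|/\max_S\|\Gamma_S\|)$.
\item[(b)] Suppose that vectors $u_{G,S}$ in a real inner product space satisfy
\[
\sum_{S:\,G(S)\ne H(S)}\langle u_{G,S},u_{H,S}\rangle=1
\]
for all distinct $G,H\in\cC$.
Then $Q(\cC)=O(\max_G\sum_S\|u_{G,S}\|^2)$.
\end{itemize}
\end{theorem}

Both of our lower bounds come from the following consequence of part (a).
The \emph{flip graph} of a family of graphs joins two members when they differ in exactly one edge.

\begin{lemma}\label{lem: flip}
Let $\cF$ be a family of spanning subgraphs of a graph $F$, and let $a$ be the average degree of its flip graph.
\begin{itemize}
\item[(a)] If $a>0$ and every set that is independent in some member of $\cF$ contains at most $\ell$ edges of $F$, then $Q(\cF)=\Omega(a/\sqrt\ell)$.
\item[(b)] If $\cF$ contains at least three quarters of the spanning subgraphs of $F$, then $a\ge e(F)/2$.
\end{itemize}
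\end{lemma}
\begin{proof}
Let $\Gamma$ be the adjacency matrix of the flip graph, so $\|\Gamma\|\ge a$.
A pair $\{H,H+uv\}$ survives in $\Gamma_S$ exactly when $S$ is independent in $H$ and contains $u$ and $v$.
In that case $H$ lies in at most $\ell$ surviving pairs.
The graph $H+uv$ lies in only one, since $uv$ is its only edge inside $S$.
Thus $\Gamma_S$ is the adjacency matrix of a disjoint union of stars with at most $\ell$ leaves each, and $\|\Gamma_S\|\le\sqrt\ell$.
This proves (a).

For (b), put $N=e(F)$.
The flip graph of all spanning subgraphs is a cube with $N2^N/2$ edges.
Deleting at most a quarter of its vertices leaves at least $N2^N/4$ edges, so $a\ge N/2$.
\end{proof}

Next we reduce the design of quantum algorithms to a classical problem.
If $X$ and $Y$ are disjoint independent sets, then finding $N(Y)\cap X$ is an instance of group testing, as observed in \cite{MS}.
We call this operation a \emph{probe} of $(X,Y)$, and give it the \emph{cost}
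\[
\sqrt{1+|N(Y)\cap X|}.
\]
Probes in which $X$ or $Y$ is empty are always omitted.
By Cauchy--Schwarz, $t$ probes whose answers have total size $K$ cost at most
\begin{equation}\label{eqn: batch}
t+\sqrt{tK}.
\end{equation}
A \emph{probing algorithm} is a classical randomized algorithm that makes probes, as well as ordinary OR queries of cost $1$.
A run is \emph{good} if it probes only pairs of disjoint independent sets and halts with output $G$.

The next lemma simulates such an algorithm with no logarithmic loss.
The vectors in its proof are those of Belovs \cite[Section 3]{Belovs}, with a free scale parameter.
Adding adversary solutions along a decision tree is also a known technique \cite{Kothari,BT}.

\begin{lemma}\label{lem: simulation}
Suppose that on every $G\in\cC$, with probability at least $0.95$, a probing algorithm has a good run of cost at most $C$.
Then $Q(\cC)=O(C)$.
\end{lemma}
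\begin{proof}
We first attach a scale $\lambda$ to each probe $(X,Y)$.
Let $X_0=X$, and form $X_{j+1}$ by keeping each element of $X_j$ independently with probability $1/2$.
Before the probe, query $X_j\cup Y$ for $j=0,1,\ldots$ until the answer is $0$.
If this happens at $j=J$, set $\lambda=2^{J/2}$.
Writing $h=|N(Y)\cap X|$, we \emph{charge} $\lambda+h/\lambda$ for the probe and $1$ for every ordinary query.

The probe and its $J+1\le2\lambda$ preliminary queries are charged at most $3\lambda+h/\lambda$.
If $h=0$, this equals $3$.
Otherwise $\Pr[J\le j]=(1-2^{-j})^h$, so $\Pr[J=j]\le2\min\{h2^{-j},2^j/h\}$, and the expected charge is at most
\[
\sum_{j\ge0}2\min\{h2^{-j},2^j/h\}\left(3\cdot2^{j/2}+h2^{-j/2}\right)=O(\sqrt h).
\]
The added queries do not affect the course of the original algorithm.
By Markov's inequality, there is $C'=O(C)$ such that, on each $G\in\cC$, the run is good and is charged at most $C'$ with probability at least $0.9$.

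Fix all the random bits $\omega$, and let $\cC_\omega$ be the set of graphs for which this event holds.
It suffices to prove that $Q(\cC_\omega)=O(C')$.
Indeed, we can then sample $\omega$ and run an algorithm for $\cC_\omega$ with its error reduced to $0.1$, which succeeds with probability at least $0.81$.

With $\omega$ fixed, the algorithm is a decision tree.
For $G\in\cC_\omega$, the vector $u_{G,S}$ has a component $u^z_{G,S}\in L^2(0,1)$ for each node $z$.
This component is zero unless $G$ reaches $z$ and it is specified below.
If $z$ is an ordinary query to $S$, then $u^z_{G,S}$ is the constant function $1$.
If $z$ is a probe of $(X,Y)$ with scale $\lambda$, let $K$ be its answer on $G$ and put $\theta(p)=\lambda\sqrt{p/(1-p)}$.
For $Z\subseteq X$, define
\[
u^z_{G,Z\cup Y}(p)=\left(\frac{p^{|Z|}(1-p)^{|X\setminus Z|}}{2p(1-p)^{|K|}}\right)^{1/2}\cdot
\begin{cases}
\theta(p)^{1/2},&|Z\cap K|=0,\\
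\theta(p)^{-1/2},&|Z\cap K|=1,\\
0,&\text{otherwise.}
\end{cases}
\]
Then
\[
\sum_{Z}\|u^z_{G,Z\cup Y}\|^2=\int_0^1\left(\theta(p)+\frac{|K|p}{(1-p)\theta(p)}\right)\frac{dp}{2p}=\frac\pi2\left(\lambda+\frac{|K|}\lambda\right),
\]
and so $\sum_S\|u_{G,S}\|^2\le\pi C'/2$.

Suppose that $H$ reaches the same probe and receives the answer $K'$.
Let $b=|K\triangle K'|$.
A set $Z\cup Y$ contributes to the sum in Theorem \ref{thm: adversary}(b) exactly when $Z\cap(K\cup K')$ is a single element of $K\triangle K'$.
Hence $z$ contributes $0$ if $b=0$, and otherwise it contributes
\[
\int_0^1\frac{bp(1-p)^{|K\cup K'|-1}}{2p(1-p)^{(|K|+|K'|)/2}}\,dp=\int_0^1\frac b2(1-p)^{b/2-1}\,dp=1.
\]
So a node of either kind contributes $1$ if the paths of $G$ and $H$ separate there, and $0$ otherwise.
Distinct members of $\cC_\omega$ produce distinct outputs, so their paths separate at exactly one node.
Theorem \ref{thm: adversary}(b) completes the proof.
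\end{proof}

Our basic use of probes is to rule out non-edges.
The elimination rule is the one in \cite{FH}.
We take the test sets to be the classes of a random proper coloring, so that they are already independent.

\begin{lemma}\label{lem: round}
Let $A$ and $B$ be disjoint sets with $G[A]$ and $G[B]$ known.
Suppose that $G[A]$ is $\kappa$-colorable and $G[B]$ is $q$-degenerate, where $q\ge1$.
\begin{itemize}
\item[(a)] With no queries, we can draw a proper coloring $c$ of $G[B]$ with $2q$ colors such that $\Pr[c(b)=c(b')]\le1/q$ for all distinct $b,b'\in B$.
\item[(b)] There is a randomized test, called a \emph{round from $A$ to $B$}, that every crossing edge passes, and that a non-adjacent pair $(a,b)\in A\times B$ passes with probability at most $|N(a)\cap B|/q$.
A round tests all pairs at once.
It makes at most $\kappa\min\{2q,|B|\}$ probes, whose answers have total size at most $e(A,B)$.
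\end{itemize}
\end{lemma}
\begin{proof}
Order $B$ so that each vertex has at most $q$ earlier neighbors.
Give each vertex in turn a uniformly random color among those not used on its earlier neighbors.
At least $q$ colors are always available, which proves (a).

For (b), probe every pair $(A_i,B_j)$, where the $A_i$ are the classes of a proper $\kappa$-coloring of $G[A]$ and the $B_j$ are the classes of $c$.
This reveals, for each $a\in A$, the colors that appear on $N(a)\cap B$.
The pair $(a,b)$ passes if $c(b)$ is one of them.
The probability bound follows from (a) and a union bound.
Each appearance of a vertex in an answer is witnessed by a different crossing edge.
\end{proof}

\section{Learning a colorable graph -- proofs of Theorems \ref{thm: colorable} and \ref{thm: degree}}

\subsection{Choosing random vertex partitions}

All of our upper bounds use Algorithm \ref{alg: learn}, and differ only in how they carry out its merge step.
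Learning two halves and then the edges between them goes back to Angluin and Chen \cite{AC}, and merging random parts is the strategy of \cite{MS,FH}.

\begin{algorithm}[h]
\caption{Learn$(U)$}\label{alg: learn}
\textbf{Input}: a set $U$ of vertices, initially $V(G)$\\
\textbf{Output}: the edge set $E(U)$
\begin{algorithmic}[1]
\State Query $U$. If $U$ is independent, return $\emptyset$.
\State Place each vertex of $U$ in $A$ or $B$ by an independent fair coin.
\State $E(A)\gets\text{Learn}(A)$ and $E(B)\gets\text{Learn}(B)$
\State \emph{Merge}: determine $E(A,B)$.
\State \Return $E(A)\cup E(B)\cup E(A,B)$
\end{algorithmic}
\end{algorithm}

Imagine that the splitting continues forever.
There are $2^i$ sets at depth $i$, and each contains a given edge with probability $4^{-i}$.
A merge takes place at exactly those sets $U$ with $e(U)\ge1$.
If $\varphi$ is increasing and concave with $\varphi(0)=0$, then Jensen's inequality gives
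\begin{equation}\label{eqn: levels}
\E\sum_{U}\varphi(e(U))\le\sum_{i\ge0}2^i\varphi(m/4^i).
\end{equation}
In particular, the expected number of merges is at most $2m$.
The number of queries made in line 1 is one more than twice the number of merges, so it will be enough to bound the cost of the merges.

\subsection{Learning the crossing edges}

We first merge with the help of a bound on $e(U)$.
We run only enough rounds to make false candidates no more common than true edges at the vertices of low degree.
We then check the surviving candidates in bulk.

\begin{lemma}\label{lem: merge}
Let $M,\delta,\kappa$ be positive integers with $\delta^2\le2M$ and $\kappa\le\delta+1$.
Let $U$ be the disjoint union of $A$ and $B$, where $G[A]$ and $G[B]$ are known, $\kappa$-colorable and $\delta$-degenerate.
There is a probing algorithm that outputs $E(A,B)$ whenever it halts.
If $G[U]$ is $\delta$-degenerate and $e(U)\le M$, then it halts almost surely, at expected cost
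\[
O\left(\sqrt{\kappa\delta M}\,\log(4M/\delta^2)\right).
\]
\end{lemma}
\begin{proof}
Set $q=32\delta$, $t=2\kappa q$ and $\rho=\lceil\log(4M/\delta^2)\rceil$.
Note that $t\le256M$ and $2^{1-\rho}\le q^2/M$.
The algorithm keeps sets $A'\subseteq A$ and $B'\subseteq B$ of \emph{active} vertices, initially $A$ and $B$, such that all crossing edges outside $E(A',B')$ have been found.
It repeats the following two-step \emph{phase} until no vertex is active.

\emph{Step 1.}
Run $\rho$ rounds from $A'$ to $B'$ and $\rho$ rounds from $B'$ to $A'$, all independent and with parameter $q$.
A pair in $A'\times B'$ is a \emph{candidate} if it passes them all.
A vertex is \emph{light} if it lies in at most $q/2$ candidates, and \emph{heavy} otherwise.

\emph{Step 2.}
Let $P$ be the set of candidates $(a,b)$ with $a$ light, and let $A_1,\ldots,A_\kappa$ be the classes of a proper coloring of $G[A']$.
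Repeat the following until $P$ is empty.
Draw a coloring $c$ of $G[B']$ from Lemma \ref{lem: round}(a), with classes $B_1,\ldots,B_{2q}$.
Call $(a,b)\in P$ \emph{exposed} if no other candidate $(a,b')$, whether or not it is still in $P$, has $c(b')=c(b)$.
For all $i$ and $j$, probe $(X_{ij},B_j)$, where
\[
X_{ij}=\{a\in A_i:\ (a,b)\text{ is exposed for some }b\in B_j\}.
\]
Every edge in $E(A',B')$ is a candidate.
Hence an exposed pair $(a,b)\in A_i\times B_j$ is an edge if and only if this probe returns $a$.
Record the results and remove the exposed pairs from $P$.
When $P$ is empty, treat the light vertices of $B'$ in the same way.
All crossing edges at light vertices are now known, and we make these vertices inactive.

The output is therefore always correct.
To bound the cost, assume that $G[U]$ is $\delta$-degenerate and $e(U)\le M$.
Number the phases from $0$.
Put $M_0=M$, and for $j\ge1$ let $M_j$ be $\delta$ times the number of vertices active at the start of phase $j$.
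Condition on the history before phase $j$, and write $e_j=e(A',B')$.
Then $e_j\le\min\{M,M_j\}$.

For an active vertex $v$, let $x(v)$ count the edges of $E(A',B')$ at $v$, and let $y(v)$ count the candidates containing $v$.
If $a\in A'$ has $x(a)\le q/2$, then the expected number of candidates at $a$ that are not edges is at most
\[
\sum_{b\in B'}\left(\frac{x(a)}q\right)^{\rho}\frac{x(b)}q\le\frac{2^{1-\rho}e_j}{q^2}\,x(a)\le x(a).
\]
The same holds for the vertices of $B'$.
It follows that $\E\min\{y(v),q/2\}\le2x(v)$ for every active $v$, since this is trivial when $x(v)>q/2$.
Summing over $v$,
\begin{equation}\label{eqn: candidates}
\E\sum_v\min\{y(v),q/2\}\le4e_j.
\end{equation}
So we expect at most $8e_j/q$ heavy vertices, and
\begin{equation}\label{eqn: decay}
\E M_{j+1}\le e_j/4\le M_j/4.
\end{equation}

A round in Step 1 makes at most $t$ probes.
It also makes at most $256M_j$ probes: for $j=0$ we have $t\le256M$, and for $j\ge1$ we have $\kappa|A'\cup B'|\le2M_j$.
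By (\ref{eqn: batch}), Step 1 costs $O(\rho\sqrt{tM_j})$.

One repetition in Step 2 makes at most $\min\{t,|P|\}$ probes, whose answers have total size at most $|P|$.
It therefore costs at most $2\sqrt{t|P|}$.
Each pair in $P$ is exposed with probability at least $1-(q/2)/q=1/2$, so the expected size of $P$ at least halves with each repetition.
Initially $\E|P|\le4e_j$, by (\ref{eqn: candidates}).
By Jensen's inequality, Step 2 has expected cost $O(\sqrt{tM_j})$.

Removing the conditioning, (\ref{eqn: decay}) gives $\E M_j\le M/4^j$.
Thus the algorithm halts almost surely, and its expected cost is $O(\rho\sum_j\sqrt{tM/4^j})=O(\rho\sqrt{tM})$.
\end{proof}

\subsection{Guessing the number of edges}

Let $G$ be $k$-colorable and $d$-degenerate, where for now $k\ge2$ and $d\ge1$ are arbitrary.
Define
\[
f(x)=\begin{cases}
\sqrt k\,x^{3/4},&0\le x\le d^2,\\
\sqrt{kdx}\left(1+\frac14\ln(x/d^2)\right),&x>d^2.
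\end{cases}
\]
For $x>0$, the derivative $f'$ is continuous and decreasing, and $xf'(x)/f(x)\in[1/2,3/4]$.
So $f$ is increasing and concave, and
\begin{equation}\label{eqn: doubling}
\sqrt2f(x)\le f(2x)\le2f(x).
\end{equation}
The inequality $z\ge1+\ln z$, applied to $z=x^{1/4}$ or $z=\sqrt d$, also gives $f(x)\ge\sqrt x\,(1+\frac14\ln x)$ for $x\ge1$.

\begin{lemma}\label{lem: guess}
A merge at a set $U$ with $e(U)=\mu\ge1$ can be carried out without error, and without knowing $\mu$, at expected cost $O(f(\mu))$.
\end{lemma}
\begin{proof}
For $M=1,2,4,\ldots$, put $\delta=\min\{d,\lfloor\sqrt{2M}\rfloor\}$ and $\kappa=\min\{k,\delta+1\}$.
If $M\le d^2$, then $\delta=\Theta(\sqrt M)$, and otherwise $\delta=d$.
In both cases the bound in Lemma \ref{lem: merge} is at most $c_0f(M)$, for an absolute constant $c_0$.
Skip $M$ if $G[A]$ or $G[B]$ is not $\delta$-degenerate.
Otherwise run the algorithm of that lemma, and abandon the attempt once its cost exceeds $10c_0f(M)$.
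Stop at the first attempt that finishes, whose output is necessarily correct.

Each attempt ends almost surely, since Step 2 does and since a phase with active vertices on both sides costs at least $1$.
No probe costs more than $\sqrt{\mu+1}$, so an attempt costs at most $10c_0f(M)+\sqrt{\mu+1}$.
By (\ref{eqn: doubling}), the attempts with $M<\mu$ cost $O(f(\mu)+\sqrt\mu\log(2\mu))=O(f(\mu))$ in total.
If $M\ge\mu$, then all the hypotheses of Lemma \ref{lem: merge} hold, and the attempt finishes with probability at least $0.9$ by Markov's inequality.
These attempts have expected total cost $\sum_{j\ge0}10^{-j}\cdot O(2^jf(\mu))=O(f(\mu))$.
\end{proof}

\subsection{Summing over the levels}

By (\ref{eqn: levels}) and Lemma \ref{lem: guess}, Algorithm \ref{alg: learn} makes no error and has expected cost
\[
O\Big(\sum_{i\ge0}2^if(m/4^i)\Big).
\]
By Markov's inequality and Lemma \ref{lem: simulation}, this also bounds the number of quantum queries.

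For Theorem \ref{thm: colorable} we take $d=m$, which places no restriction on $G$.
The sum is then $\sqrt k\,m^{3/4}\sum_i2^{-i/2}=O(\sqrt k\,m^{3/4})$.
Every graph with at most $m$ edges is $O(\sqrt m)$-colorable, so this also gives the bound $O(m)$ mentioned in the introduction.

For Theorem \ref{thm: degree}, at most $\log(2m/d^2)$ terms have $2^i\le\sqrt m/d$.
By (\ref{eqn: doubling}), each of them is at most $f(m)=O(\sqrt{kdm}\log(2m/d^2))$.
The other terms add up to
\[
\sqrt k\,m^{3/4}\sum_{i:\,2^i>\sqrt m/d}2^{-i/2}=O(\sqrt{kdm}).
\]
This proves both upper bounds.

\subsection{The lower bound}

We adapt the example of two cliques joined by unknown edges (see \cite{MS,FH}).
Let $1\le d\le\sqrt m$ and $2\le k\le d+1$, and define the positive integers
\[
h=\lfloor k/2\rfloor,\qquad s=\lfloor d/(2h-1)\rfloor,\qquad g=\lfloor m/d^2\rfloor.
\]
Let $F$ consist of $g$ disjoint copies of the complete $2h$-partite graph with parts $A_1,\ldots,A_h$ and $B_1,\ldots,B_h$, each of size $s$.
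Each copy has maximum degree at most $d$, at most $2d$ vertices, and hence at most $d^2$ edges.
So $F$ is $k$-colorable, with at most $2m/d$ vertices and at most $m$ edges.
We add isolated vertices to bring the total to $n$.

Call each of the $gh^2$ edge sets $A_i\times B_j$ a \emph{block}.
A subset of a block is \emph{spread} if it meets every rectangle $X\times Y\subseteq A_i\times B_j$ with $|X||Y|\ge2s+2$.
A uniformly random subset fails to be spread with probability at most $4^s\cdot2^{-(2s+2)}=1/4$.
Let $\cF$ be the family of graphs obtained from $F$ by replacing every block with a spread subset of it.

The flip graph of $\cF$ is the Cartesian product of the flip graphs for the individual blocks.
By Lemma \ref{lem: flip}(b), its average degree is at least $gh^2s^2/2$.
Within each copy, an independent set of a member of $\cF$ meets at most one $A_i$ and at most one $B_j$.
It then contains at most $2s+1\le3s$ edges of that copy, because the subset chosen for the block is spread.
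Lemma \ref{lem: flip}(a) gives
\[
Q(\cF)=\Omega\left(\frac{gh^2s^2}{\sqrt{gs}}\right)=\Omega(\sqrt{kdm}),
\]
where we used $g\ge m/(2d^2)$, $s\ge d/(4h)$ and $h\ge k/3$.
This completes the proof of Theorem \ref{thm: degree}.
Taking $d=\lfloor\sqrt m\rfloor$ completes the proof of Theorem \ref{thm: colorable}.

\section{Learning a clique-free graph -- proof of Theorem \ref{thm: clique}}

In this section $G$ is $K_r$-free and constants may depend on $r$.
Put
\[
\beta=\frac{r-2}{2r-3},\qquad\gamma=\frac12+\beta=1-\frac1{4r-6},
\]
and note that $2\beta<\gamma$.
If $d\le m^\beta$, then the upper bound follows from Theorem \ref{thm: degree} with $k=d+1$.
It remains to learn $G$ with $O(m^\gamma\log^2m)$ queries, assuming nothing about its degrees.

The neighborhood of a vertex is $K_{r-1}$-free, so Theorem \ref{thm: ramsey} implies that
\begin{equation}\label{eqn: small degree}
\text{if }\alpha(G[W])<s,\text{ then }G[W]\text{ has maximum degree less than }s^{r-2}.
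\end{equation}
To \emph{strip} a set $W$ is to remove independent sets of size $s$ from it, one at a time, for as long as possible.
At most $|W|/s$ sets are removed, and (\ref{eqn: small degree}) applies to what is left.

This gives the familiar fact that $G[U]$ is $O(\mu^\beta)$-colorable when $e(U)=\mu\ge1$.
Indeed, let $s=\lceil\mu^{1/(2r-3)}\rceil$ and $\Delta=s^{r-2}$, so that $\mu\le s\Delta^2$.
The vertices of degree at most $\Delta$ in $G[U]$ need at most $\Delta+1$ colors.
There are at most $2s\Delta$ other vertices, and stripping them shows that they need at most $2\Delta+\Delta$ colors.

Theorem \ref{thm: colorable} with this many colors gives only $O(m^{3/4+\beta/2})$ queries.
To do better, we use the fact that vertices of very high degree are few, and so can be covered by fewer independent sets, apart from a sparse remainder.
Consider a merge at $U=A\cup B$, with $G[A]$ and $G[B]$ known and $e(U)=\mu\ge1$.

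\subsection{Estimating the degrees}

Color $G[A]$ and $G[B]$ optimally.
For any $Z\subseteq B$, we can find $N(Z)\cap A$ by probing each color class of $A$ against the intersection of $Z$ with each color class of $B$.
By (\ref{eqn: batch}), this costs $O(\mu^{2\beta}+\mu^{\beta}\sqrt\mu)=O(\mu^\gamma)$.
The same holds with the sides exchanged.
Taking $Z=B$ and then $Z=A$, we find and discard the vertices that lie in no crossing edge.
If no vertex remains, we are done.
From now on $A$ and $B$ denote the remaining vertices, so $|A|,|B|\le m$.

Let $x(v)\in[1,m]$ be the number of crossing edges at $v$.
For each $j=0,\ldots,\lceil\log(4m)\rceil$, perform $\lceil C\log m\rceil$ trials, where $C$ is a large constant.
In a trial, we put each vertex of $B$ in $Z$ independently with probability $2^{-j}$, and find $N(Z)\cap A$.
A vertex $a\in A$ is returned with probability $1-(1-2^{-j})^{x(a)}$.
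This exceeds $0.6$ if $2^j\le x(a)$, and is at most $1/4$ if $2^j\ge4x(a)$.

Let $\hat x(a)=2^j$ for the least $j$ at which $a$ is returned in fewer than half of the trials, and abort if there is no such $j$.
Define $\hat x$ on $B$ in the same way.
By the Chernoff bound and a union bound, with probability at least $1-1/(2000m)$ we have
\[
x(v)\le\hat x(v)\le8x(v)\qquad\text{for all }v\in A\cup B.
\]
We assume that this holds.
The cost so far is $O(\mu^\gamma\log^2m)$.

Let $w(v)$ be $\hat x(v)$ plus the number of neighbors of $v$ on its own side.
Then $w(v)$ is a known upper bound for the degree of $v$ in $G[A\cup B]$, and $M=\sum_vw(v)$ is at most $16\mu$.

\subsection{Cutting the two sides into pieces}

Now set $s=\lceil M^{1/(2r-3)}\rceil$, $\Delta=s^{r-2}$ and $D_i=2^i\Delta$.
Thus $M\le s\Delta^2$ and $\Delta=O(\mu^\beta)$.
The \emph{rank} of a vertex $v$ is the least $i\ge0$ with $w(v)\le D_i$.
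We cut each of $A$ and $B$ into $O(\log(2\mu))$ \emph{pieces}, which requires no queries.

The vertices of rank $0$ form a \emph{main piece} of rank $0$.
It can be colored with $\Delta+1\le2\Delta^2/D_0$ colors.
For $i\ge1$, there are at most $2M/D_i\le2s\Delta^2/D_i$ vertices of rank $i$, and we strip this set.
The removed vertices form a main piece of rank $i$, and the others form a \emph{leftover piece}.
So every main piece of rank $i$ is a union of at most $2\Delta^2/D_i$ independent sets, and no leftover piece contains an independent set of size $s$.
We ignore empty pieces.

\begin{lemma}\label{lem: pieces}
Given a piece of $A$ and a piece of $B$, we can name them $P$ and $P'$ in some order, and choose positive integers $\kappa$ and $D$ with $\kappa D=O(\Delta^2)$, so that
\begin{itemize}
\item $G[P]$ is $\kappa$-colorable;
\item every vertex of $P\cup P'$ has at most $D$ neighbors in $P'$.
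\end{itemize}
\end{lemma}
\begin{proof}
Suppose that at least one of the two is a main piece.
Let $P$ be a main piece, choosing one of larger rank if both are main, and let $i$ be its rank.
Take $D=D_i$ and $\kappa=\lfloor2\Delta^2/D_i\rfloor$.
The vertices of $P$ have degree at most $D$ in $G[A\cup B]$.
If $P'$ is a main piece, then so do the vertices of $P'$.
If $P'$ is a leftover piece, then $G[P']$ has maximum degree less than $\Delta\le D$, by (\ref{eqn: small degree}).

Now suppose that both are leftover pieces.
Then $\alpha(G[P\cup P'])<2s$, so (\ref{eqn: small degree}) bounds all degrees in $G[P\cup P']$ by $D=(2s)^{r-2}=2^{r-2}\Delta$.
As $G[P]$ has maximum degree less than $\Delta$, we may take $\kappa=\Delta$.
\end{proof}

\subsection{Learning the edges between the pieces}

For each pair of pieces on opposite sides, apply Lemma \ref{lem: pieces} and run $\rho=\lceil\log(2000m^3)\rceil$ independent rounds from $P$ to $P'$ with $q=2D$.
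Output the vertex pairs that pass all of their rounds.
Every crossing edge is output.
A non-edge passes each round with probability at most $1/2$, so some non-edge is output with probability at most $m^22^{-\rho}\le1/(2000m)$.

A round makes at most $4\kappa D=O(\Delta^2)$ probes.
There are $O(\log^2(2\mu))$ pairs of pieces, and $\sum e(P,P')\le\mu$.
By (\ref{eqn: batch}) and Cauchy--Schwarz, the cost is
\[
\rho\sum_{P,P'}O\left(\Delta^2+\Delta\sqrt{e(P,P')}\right)
=\rho\cdot O\left(\mu^{2\beta}\log^2(2\mu)+\mu^\gamma\log(2\mu)\right)
=O(\mu^\gamma\log^2m).
\]

In summary, a merge with correct inputs returns $E(A,B)$ at cost $O(e(U)^\gamma\log^2m)$, except with probability $1/(1000m)$.
Algorithm \ref{alg: learn} makes at most $2m$ merges in expectation, so the probability that any merge fails is at most $0.002$.
Since $1/2<\gamma<1$, inequality (\ref{eqn: levels}) gives
\[
\E\sum_Ue(U)^\gamma\le m^\gamma\sum_{i\ge0}2^{(1-2\gamma)i}=O(m^\gamma).
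\]
By Markov's inequality, with probability at least $0.95$ the run is good and costs $O(m^\gamma\log^2m)$.
Lemma \ref{lem: simulation} now gives the upper bound.

\subsection{The lower bound}

The subgraphs of any graph with many edges and no large independent set are hard to learn.

\begin{lemma}\label{lem: host}
Let $F$ be a known graph with $N$ vertices and at least one edge.
Learning an unknown spanning subgraph of $F$ requires
\[
\Omega\left(\frac{e(F)}{\sqrt{\alpha(F)}\,\log N}\right)
\]
quantum OR queries.
\end{lemma}
\begin{proof}
Let $L=\log(8N)$, and call a set $S$ \emph{dense} if it contains more than $L|S|$ edges of $F$.
Let $\cF$ consist of the spanning subgraphs in which no dense set is independent.
A uniformly random spanning subgraph lies outside $\cF$ with probability at most $\sum_{j\ge1}N^j2^{-Lj}=1/7$.
So the flip graph of $\cF$ has average degree at least $e(F)/2$, by Lemma \ref{lem: flip}(b).

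If $S$ is not dense, then Tur\'an's theorem gives $|S|\le(2L+1)\alpha(F)$.
Hence $S$ contains at most $\ell=L(2L+1)\alpha(F)$ edges of $F$.
The result follows from Lemma \ref{lem: flip}(a).
\end{proof}

Let $s$ be the largest integer with $s^{r-2}\le d$ and $s^{2r-3}\le m$.
Then $T=\Theta(s^{r-2}\sqrt m)$.
If $s$ is bounded by a constant depending on $r$, then $T=O(\sqrt m)$, and the lower bound follows from Theorem \ref{thm: degree} applied to matchings.
So we may assume that $s$ is large.

Let $F_0$ be a $K_r$-free graph on $N_0=R(r,s)-1$ vertices with $\alpha(F_0)<s$.
It has fewer than $s^{r-1}$ vertices and maximum degree less than $s^{r-2}\le d$, so $e(F_0)\le s^{2r-3}$.
On the other hand, Tur\'an's theorem and Theorem \ref{thm: ramsey} give
\[
e(F_0)\ge\frac{N_0}2\left(\frac{N_0}s-1\right)=\Omega\left(\frac{s^{2r-3}}{\log^{4r-8}s}\right).
\]
Let $F$ be the disjoint union of $g=\lfloor m/s^{2r-3}\rfloor$ copies of $F_0$.
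It has at most $m$ vertices and at most $m$ edges, and $\alpha(F)\le gs$.
Every subgraph of $F$, padded with isolated vertices, satisfies the promise of Theorem \ref{thm: clique}.
By Lemma \ref{lem: host}, the number of queries needed is
\[
\Omega\left(\frac{gs^{2r-3}}{\sqrt{gs}\,\log^{4r-7}m}\right)
=\Omega\left(\frac{s^{r-2}\sqrt m}{\log^{4r-7}m}\right)
=\Omega\left(\frac{T}{\log^{4r-7}m}\right).
\]
This completes the proof of Theorem \ref{thm: clique}.

\section{Concluding remarks}

Consider a class of graphs closed under isomorphism and taking subgraphs.
If it omits some graph, then its members are $K_r$-free for some $r\ge3$, and Theorem \ref{thm: clique} learns them with $O(m^{1-\varepsilon})$ queries for some $\varepsilon>0$.
If it omits none, then $\Omega(m)$ queries are needed, as Montanaro and Shao showed.
So the class of all graphs is the only such class with no polynomial saving over $m$.
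At the sparse end, Ferber and Hardiman asked about trees, for which Theorem \ref{thm: degree} gives $O(\sqrt m\log^2m)$ queries.

The bounds in Theorem \ref{thm: colorable} agree up to a constant factor, while those in Theorems \ref{thm: degree} and \ref{thm: clique} leave logarithmic gaps.
We have counted only queries.
Our algorithms compute optimal colorings of known graphs and pass through the adversary bound, and we make no claim about their running time.

What happens for clique-free graphs if the complexity is measured in terms of $n$ rather than $m$?
Take two triangle-free graphs on $n/2$ vertices with independence number $\tilde O(\sqrt n)$, and add all edges between them.
The result is $K_5$-free, so by Lemma \ref{lem: host}, learning a $K_5$-free graph requires $\tilde\Omega(n^{7/4})$ queries.
Theorem \ref{thm: clique} gives an upper bound of $\tilde O(n^{13/7})$.
What is the correct exponent?

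\end{document}
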